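\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Ell}{\mathcal E}
\newcommand{\Fam}{\mathfrak F}
\newcommand{\Sol}{\mathcal H}
\newcommand{\Nor}{\mathcal N}
\newcommand{\Pol}{\mathcal Q}
\newcommand{\Cen}{\mathcal S}
\newcommand{\Tang}{\mathfrak T}

\title[Uniform estimates by a single blow-up]
{Uniform estimates from qualitative smoothness\\ by a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
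Sobral and Teixeira proved that a compact, scaling-invariant family of fully
nonlinear elliptic equations whose solutions are all $C^{1,\gamma}$ satisfies
a uniform $C^{1,\beta}$ estimate for every $\beta<\gamma$. We give a one-page
proof that uses no finite covering, no improvement of flatness and no
iteration. If the estimate fails, a blow-up at a first crossing radius
produces a solution that is too rough at every small scale. The same choice of
radius proves their two Hessian estimates and their theorem on flat solutions.
\end{abstract}

\maketitle

\section{Introduction}

When an interior estimate fails for a linear equation, the uniform boundedness
principle assembles the counterexamples into one solution that lacks the
corresponding smoothness. Solutions of a nonlinear equation cannot be
superposed, but they can still be rescaled. This suggests a question.

\begin{quote}
\emph{Can rescaling alone turn the failure of an estimate into a single
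nonsmooth solution?}
\end{quote}

Fix $n\ge2$ and $0<\lambda\le\Lambda$. Let $\Ell$ be the set of continuous
functions $G$ of a symmetric $n\times n$ matrix such that $G(0)=0$ and
\[
 \lambda\operatorname{tr}N\le G(M+N)-G(M)\le\Lambda\operatorname{tr}N
 \qquad\text{for all $M$ and all $N\ge0$},
\]
with the topology of locally uniform convergence. For $t>0$ put
$(T_tG)(M)\coloneqq tG(t^{-1}M)$.

The main theorem of Sobral and Teixeira \cite[Theorem~4.1]{ST} concerns a
compact family $\Fam\subset\Ell$ that is invariant under every $T_t$. It says
that if all solutions of the equations $G(D^2u)=0$, $G\in\Fam$, are locally
$C^{1,\gamma}$, then for each $0<\beta<\gamma$ they all satisfy
\begin{equation}\label{eq:main}
 R\|Du\|_{L^\infty(B_{R/2}(x_0))}
 +R^{1+\beta}[Du]_{C^{0,\beta}(B_{R/2}(x_0))}
 \le C_{\beta,\Fam}\osc_{B_R(x_0)}u .
\end{equation}

The proof in \cite{ST} has four stages. A finite covering of a compact space
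of profiles gives an improvement of flatness at one of finitely many radii.
This improvement is iterated along a variable sequence of scales. The affine
corrections are then summed, and the resulting expansions at nearby points are
compared. Sobral, Teixeira and Urbano \cite{STU} carried the scheme over to
degenerate equations. Its shortest version known to us is due to Ma, Wang and
Zhu \cite[Sections~4.3--4.5]{MWZ}, for the $p$-Laplacian. They normalize the
gradient and use compactness in $C^1$. This disposes of the affine
corrections, and leaves the finite covering and the iteration.

We adopt the gradient normalization and remove these two remaining stages.
Suppose that $Du(0)=0$ and $|Du|\le1$ in $B_1$, and that
$\omega(t)\coloneqq\sup_{B_t}|Du|$ is much larger than $t^\beta$ at some
radius $t=s$. Move outward from $s$, and stop at the \emph{first} radius $r$
with $\omega(r)\le r^\beta$. Since $\omega$ is monotone, $s/r$ is small. The
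function $v(x)=r^{-1-\beta}u(rx)$ satisfies
\[
 |Dv|\le1\ \text{ in }B_1,
 \qquad
 \sup_{B_\rho}|Dv|>\rho^\beta\ \text{ for }s/r\le\rho<1 .
\]
A limit of such functions, with $s/r\to0$, is a solution that is not
$C^{1,\gamma}$ at the origin. Lemma~\ref{lem:crossing},
Proposition~\ref{prop:gradient} and Theorem~\ref{thm:main} give this argument
in full.

At second order no Hessian is available to normalize, so we let $\omega$ be
the distance from $u$ to the quadratic solutions of its equation. One blow-up
(Proposition~\ref{prop:blowup}) then replaces the three quadratic iterations
of \cite[Theorems~5.6 and~5.8, Proposition~6.2]{ST}. In particular, it shows
that everywhere twice differentiability in a suitably invariant compact family
implies a uniform $C^{2,\alpha}$ estimate. Its first-order case gives a second
proof of \eqref{eq:main}, in which the Krylov--Safonov estimate is the only
regularity input (Remark~\ref{rem:KS}).

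The theorems below are those of \cite{ST}; our contribution is the proof.
Proving H\"older estimates by blow-up is a method of Simon \cite{Simon}; see
also Serra \cite{Serra}. There the radius is chosen to give \emph{upper}
bounds at all \emph{larger} scales, and the limit contradicts a Liouville
theorem. Our radius gives lower bounds at all smaller scales, which is what a
hypothesis of local smoothness can contradict. The selection itself is an
elementary stopping time, of the kind found in F.~Riesz's rising sun lemma and
in Pliss's lemma \cite{Pliss}. The passage from decay along each orbit of a
compact system to uniform decay is also familiar in dynamics, for instance
from Fenichel's uniformity lemma \cite{Fenichel}.

Section~\ref{sec:framework} lists the classical facts we use.
Sections~\ref{sec:crossing} and~\ref{sec:gradient} prove the main theorem.
Sections~\ref{sec:hessian} and~\ref{sec:tangent}, which that proof does not
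need, treat Hessian estimates and flat solutions.

\section{Mathematical framework}\label{sec:framework}

Let $\Sol_G(\Omega)$ be the set of continuous viscosity solutions of
$G(D^2u)=0$ in $\Omega$. A \emph{solution of the family $\Fam$} is an element
of $\Sol_G(B)$ for some $G\in\Fam$ and some ball $B$. Balls are open, and
$B_r=B_r(0)$.

\subsection{Rescaling}

Following \cite{ST}, set
\[
 (\Cen_{A,t}G)(M)\coloneqq t\bigl[G(A+t^{-1}M)-G(A)\bigr].
\]
This operation maps $\Ell$ into itself, and $\Cen_{0,t}=T_t$. Let
$u\in\Sol_G(B_r(x_0))$, let $a>0$, and let $P$ be a polynomial of degree at
most two with $G(D^2P)=0$. Changing variables in the test functions shows that
\begin{equation}\label{eq:rescale}
 x\mapsto\frac{(u-P)(x_0+rx)}{a}
 \quad\text{belongs to }\Sol_H(B_1),\qquad H=\Cen_{D^2P,\,r^2/a}\,G .
\end{equation}
When $P$ is affine, $H=T_{r^2/a}G$. Only this case occurs before
Section~\ref{sec:hessian}.

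\subsection{Compactness of solutions}

There is $\alpha_0=\alpha_0(n,\lambda,\Lambda)\in(0,1)$ such that, for
$G\in\Ell$, every $u\in\Sol_G(B_1)$ is of class $C^1$ and satisfies, for
$0<\rho<1$,
\begin{align}
 [u]_{C^{0,\alpha_0}(B_\rho)}
 &\le C(n,\lambda,\Lambda,\rho)\osc_{B_1}u,\label{eq:KS}\\
 \|Du\|_{L^\infty(B_\rho)}+[Du]_{C^{0,\alpha_0}(B_\rho)}
 &\le C(n,\lambda,\Lambda,\rho)\osc_{B_1}u.\label{eq:C1}
\end{align}
These are the Krylov--Safonov estimate and its standard consequence for the
gradient \cite[Proposition~4.10 and Corollary~5.7]{CC}. They serve only to
give boundedness and equicontinuity; the size of $\alpha_0$ plays no role.

\begin{lemma}\label{lem:compact}
Let $H_j\in\Ell$ and $v_j\in\Sol_{H_j}(B_1)$, with $|v_j|\le1$. Along a
subsequence, $H_j\to H\in\Ell$ and $v_j\to w\in\Sol_H(B_1)$ locally uniformly.
Moreover, $Dv_j\to Dw$ locally uniformly.
\end{lemma}

\begin{proof}
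The $H_j$ vanish at $0$ and, by ellipticity, share a Lipschitz constant. Apply
the Arzel\`a--Ascoli theorem to them and, using \eqref{eq:KS}, to the $v_j$.
Viscosity solutions are stable under locally uniform convergence of both the
operators and the solutions \cite[Proposition~2.9]{CC}, so $w\in\Sol_H(B_1)$.
The last assertion follows from \eqref{eq:C1}.
\end{proof}

\section{First crossing and blow-up}\label{sec:crossing}

\begin{lemma}[First crossing]\label{lem:crossing}
Let $\omega\colon(0,1]\to[0,1]$ be nondecreasing, and let $\sigma>0$ and
$L\ge1$. If $\omega(s)>Ls^\sigma$ for some $s$, then there is $r\in(0,1]$ such
that
\[
 \omega(r)\le r^\sigma
 \qquad\text{and}\qquad
 \omega(\rho r)>(\rho r)^\sigma\quad\text{for }L^{-1/\sigma}\le\rho<1 .
\]
\end{lemma}

\begin{proof}
The set $S=\{t\in[s,1]:\omega(t)\le t^\sigma\}$ contains $1$. Let $r=\inf S$.
By monotonicity,
\[
 Ls^\sigma<\omega(s)\le\omega(r)\le\inf_{t\in S}\omega(t)\le r^\sigma .
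\]
Hence, for $L^{-1/\sigma}\le\rho<1$, we have $s<\rho r<r$, and so
$\rho r\notin S$.
\end{proof}

Given $\Fam\subset\Ell$, let $\Nor$ be the set of solutions $v$ of $\Fam$ in
$B_1$ with
\[
 v(0)=0,\qquad Dv(0)=0,\qquad |Dv|\le1\ \text{ in }B_1 .
\]
Such functions also satisfy $|v|\le1$.

\begin{proposition}\label{prop:gradient}
Let $0<\beta<\gamma\le1$. Let $\Fam\subset\Ell$ be compact, with
$T_t\Fam=\Fam$ for all $t>0$, and suppose that every solution of $\Fam$ is
locally $C^{1,\gamma}$. Then there is $K\ge1$ such that
\begin{equation}\label{eq:pointwise}
 |Dv(y)|\le K|y|^\beta\qquad(v\in\Nor,\ y\in B_1).
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there are $u_j\in\Nor$ and $y_j\in B_1\setminus\{0\}$ with
$|Du_j(y_j)|>j|y_j|^\beta$. Let $r_j$ be the radius given by
Lemma~\ref{lem:crossing} for $\omega(t)=\sup_{B_t}|Du_j|$, with $s=|y_j|$,
$\sigma=\beta$ and $L=j$. Put
\[
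 v_j(x)\coloneqq r_j^{-1-\beta}u_j(r_jx).
\]
By \eqref{eq:rescale}, $v_j$ is a solution of $\Fam$. The two conclusions of
the lemma say that $v_j\in\Nor$ and that
\[
 \sup_{B_\rho}|Dv_j|>\rho^\beta\qquad(j^{-1/\beta}\le\rho<1).
\]
Since $\Fam$ is closed, Lemma~\ref{lem:compact} gives a subsequence converging
in $C^1_{\mathrm{loc}}(B_1)$ to some $w\in\Nor$. By hypothesis $w$ is locally
$C^{1,\gamma}$, and $Dw(0)=0$. Therefore
\[
 \rho^\beta\le\sup_{B_\rho}|Dw|\le[Dw]_{C^{0,\gamma}(B_{1/2})}\,\rho^\gamma
 \qquad(0<\rho\le1/2),
\]
which is false for small $\rho$.
\end{proof}

\section{Uniform gradient estimates}\label{sec:gradient}

It remains to move the center, which we do as in \cite[Lemma~4.7]{MWZ}.

\begin{theorem}[Sobral--Teixeira]\label{thm:main}
Let $0<\gamma\le1$, and let $\Fam\subset\Ell$ be nonempty and compact, with
$T_t\Fam=\Fam$ for all $t>0$. Suppose that every solution of $\Fam$ is locally
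$C^{1,\gamma}$. Then for each $0<\beta<\gamma$ there is a constant
$C_{\beta,\Fam}$ such that \eqref{eq:main} holds for all $G\in\Fam$, all balls
$B_R(x_0)$ and all $u\in\Sol_G(B_R(x_0))$.
\end{theorem}

\begin{proof}
The estimate is trivial if the oscillation is zero or infinite. By
\eqref{eq:rescale} we may thus assume that $B_R(x_0)=B_1$ and
$\osc_{B_1}u=1$. By \eqref{eq:C1}, $|Du|\le C_0$ in $B_{3/4}$, where
$C_0=C_0(n,\lambda,\Lambda)$. For $x\in B_{1/2}$, the function
\[
 v(y)\coloneqq\frac{2}{C_0}
 \Bigl[u\bigl(x+\tfrac14y\bigr)-u(x)-\tfrac14Du(x)\cdot y\Bigr]
\]
belongs to $\Nor$. So \eqref{eq:pointwise} gives
\[
 |Du(z)-Du(x)|\le2C_0K\bigl(4|z-x|\bigr)^\beta
\]
when $|z-x|<1/4$. For all other $z\in B_{1/2}$ the same inequality holds
because $|Du|\le C_0$ and $K\ge1$. This proves \eqref{eq:main} with
$C_{\beta,\Fam}=C_0(1+8K)$.
\end{proof}

As in \cite{ST}, the constant is not explicit and no estimate is claimed at
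$\beta=\gamma$. The first assertion of the next corollary is
\cite[Corollary~4.4]{ST}. The second records the solution that the blow-up
produces at the critical exponent.

\begin{corollary}\label{cor:threshold}
Let $\Fam\subset\Ell$ be nonempty, compact and invariant under every $T_t$.
Let $\alpha$ be the supremum of the $\beta\in(0,1]$ for which \eqref{eq:main}
holds uniformly over $\Fam$. Then $\alpha$ is also the supremum of the
$\gamma\in(0,1]$ for which all solutions of $\Fam$ are locally $C^{1,\gamma}$.
If $\alpha<1$, some $w\in\Nor$ satisfies $\sup_{B_\rho}|Dw|\ge\rho^\alpha$ for
all $0<\rho<1$.
\end{corollary}

\begin{proof}
Both sets of exponents contain $\alpha_0$. The first is contained in the
second, and Theorem~\ref{thm:main} gives the reverse inequality between their
suprema. If $\alpha<1$, take $\beta_j\in(\alpha,1)$ tending to $\alpha$. The
preceding proof derives \eqref{eq:main} from \eqref{eq:pointwise}, so
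\eqref{eq:pointwise} fails for $\beta=\beta_j$ and $K=j$. The blow-up of
Proposition~\ref{prop:gradient}, with $\beta_j$ in place of $\beta$, gives $w$.
\end{proof}

\section{Polynomial approximation and Hessian estimates}\label{sec:hessian}

\subsection{Distance to polynomial solutions}

Let $k\in\{1,2\}$ and $G\in\Ell$. Write $\Pol_k(G)$ for the set of polynomials
$P$ of degree at most $k$ with $G(D^2P)=0$. Thus $\Pol_1(G)$ consists of all
affine functions. For $u$ bounded in $B_1$ and $0<r\le1$, set
\[
 E_k(u,G,r)\coloneqq\min_{P\in\Pol_k(G)}\|u-P\|_{L^\infty(B_r)} .
\]
The minimum exists because $\Pol_k(G)$ is a closed subset of a
finite-dimensional space and contains $0$. It is nondecreasing in $r$ and at
most $\|u\|_{L^\infty(B_1)}$. We call $u$ \emph{twice differentiable at $x_0$}
if $u=P+o(|x-x_0|^2)$ for a polynomial $P$ of degree at most two.

We need two standard observations, which also appear in
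\cite[Lemmas~5.1 and~5.4]{ST}.

\begin{lemma}\label{lem:poly}
\leavevmode
\begin{enumerate}
\item[(a)] If $H_j\to H$ in $\Ell$ and $H(B)=0$, there are $B_j\to B$ with
$H_j(B_j)=0$. Hence each $Q\in\Pol_k(H)$ is a limit of polynomials
$Q_j\in\Pol_k(H_j)$.
\item[(b)] If $w\in\Sol_H(B_1)$ and $w=P+o(|x|^2)$ with $\deg P\le2$, then
$P\in\Pol_2(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The continuous function $\tau\mapsto H_j(B+\tau I)$ increases with slope
at least $n\lambda$. It therefore has a zero $\tau_j$ with
$|\tau_j|\le|H_j(B)|/(n\lambda)\to0$. Take $B_j=B+\tau_jI$. For $k=2$ apply
this to $B=D^2Q$ and let $Q_j=Q+\tau_j|x|^2/2$. For $k=1$ let $Q_j=Q$.

(b) For $\varepsilon>0$, the polynomials $P\pm\varepsilon|x|^2$ touch $w$ at
$0$ from above and from below, respectively. So
$H(D^2P-2\varepsilon I)\le0\le H(D^2P+2\varepsilon I)$. Let $\varepsilon\to0$.
\end{proof}

We also use Campanato's characterization of H\"older spaces \cite{Campanato}.
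For completeness we include the well-known proof by mollification.

\begin{lemma}\label{lem:campanato}
Let $0<\beta\le1$, $K\ge1$, and $u\in C(B_1)$ with $|u|\le1$. Suppose that for
all $x\in B_{1/2}$ and $0<r\le1/4$ there is a polynomial $P$ of degree at most
$k$ with $\|u-P\|_{L^\infty(B_r(x))}\le Kr^{k+\beta}$. Then
$u\in C^{k,\beta}(B_{1/2})$, with norm at most $C(n,\beta)K$.
\end{lemma}

\begin{proof}
Let $\eta_r=r^{-n}\eta(\cdot/r)$, where $\eta\in C_c^\infty(B_1)$ has integral
one, and put $U(x,r)=(u*D^k\eta_r)(x)$. If $\deg P\le k$, then
$P*D^k\eta_r=D^kP$ depends on neither $x$ nor $r$. So we may replace $u$ by
$u-P$ when differentiating $U$. The kernels $D^{k+1}\eta_r$ and
$\partial_rD^k\eta_r$ are supported in $B_r$ and have $L^1$ norm at most
$Cr^{-k-1}$. Hence
\[
 |D_xU|+|\partial_rU|\le CKr^{\beta-1}\qquad\text{in }B_{1/2}\times(0,1/4].
\]
Integrating in $r$, we see that $U(\cdot,r)$ converges uniformly as $r\to0$.
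Thus $u\in C^k(B_{1/2})$ and $|D^ku-U(\cdot,r)|\le CKr^\beta$. The choice
$r=1/4$ bounds $D^ku$. For distinct $x,y\in B_{1/2}$, the choice $r=|x-y|/4$
gives
\[
 |D^ku(x)-D^ku(y)|\le CKr^\beta+CKr^{\beta-1}|x-y|\le CK|x-y|^\beta .
\]
When $k=2$, the bound on $Du$ follows by interpolation.
\end{proof}

\subsection{The blow-up and the estimates}

The next statement involves no smoothness hypothesis.

\begin{proposition}\label{prop:blowup}
Let $k\in\{1,2\}$, and let $\beta_j\in(0,1)$ converge to $\beta\in[0,1)$.
Suppose that $G_j\in\Ell$, $u_j\in\Sol_{G_j}(B_1)$ and $s_j\in(0,1]$ satisfy
\[
 |u_j|\le1,\qquad E_k(u_j,G_j,s_j)>j\,s_j^{k+\beta_j}.
\]
Then there are $P_j\in\Pol_k(G_j)$ and $t_j>0$, with $t_j\ge1$ if $k=2$, such
that a subsequence of $H_j\coloneqq\Cen_{D^2P_j,t_j}G_j$ converges to an
operator $H$, and some bounded $w\in\Sol_H(B_1)$ satisfies
\begin{equation}\label{eq:rough}
 E_k(w,H,\rho)\ge\rho^{k+\beta}\qquad(0<\rho<1).
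\end{equation}
In particular, $w$ is not $C^{k,\gamma}$ near $0$ for any
$\gamma\in(\beta,1]$. If $k=2$ and $\beta=0$, it is not twice differentiable
at $0$.
\end{proposition}

\begin{proof}
Put $\sigma_j=k+\beta_j$. Let $r_j$ be the radius given by
Lemma~\ref{lem:crossing} for $\omega=E_k(u_j,G_j,\cdot)$, with
$\sigma=\sigma_j$ and $L=j$. Let $P_j$ attain the minimum in
$E_k(u_j,G_j,r_j)$, and set
\[
 v_j(x)\coloneqq r_j^{-\sigma_j}(u_j-P_j)(r_jx),\qquad
 t_j\coloneqq r_j^{2-\sigma_j}.
\]
Then $|v_j|\le1$, and $v_j\in\Sol_{H_j}(B_1)$ by \eqref{eq:rescale}.
Lemma~\ref{lem:compact} gives subsequential limits $H$ and $w$.

Let $Q\in\Pol_k(H)$, and take $Q_j\in\Pol_k(H_j)$ with $Q_j\to Q$. The
polynomial $P_j+r_j^{\sigma_j}Q_j(\cdot/r_j)$ has Hessian
$D^2P_j+t_j^{-1}D^2Q_j$, so it belongs to $\Pol_k(G_j)$. Hence
\[
 \|v_j-Q_j\|_{L^\infty(B_\rho)}
 \ge r_j^{-\sigma_j}E_k(u_j,G_j,\rho r_j)>\rho^{\sigma_j}
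 \qquad(j^{-1/\sigma_j}\le\rho<1).
\]
Letting $j\to\infty$ proves \eqref{eq:rough}. If $w$ had either kind of
smoothness in the statement, its Taylor polynomial would lie in $\Pol_k(H)$,
by Lemma~\ref{lem:poly}(b) when $k=2$, and would violate \eqref{eq:rough}.
\end{proof}

\begin{theorem}[Sobral--Teixeira]\label{thm:hessian}
Let $\Fam\subset\Ell$ be nonempty and compact, and suppose that
\begin{equation}\label{eq:centered}
 \Cen_{A,t}G\in\Fam\qquad(G\in\Fam,\ G(A)=0,\ t>0).
\end{equation}
For $G\in\Fam$ and $u\in\Sol_G(B_R(x_0))$, write $B'=B_{R/2}(x_0)$ and
consider the estimate
\begin{equation}\label{eq:hessian}
\begin{split}
 R\|Du\|_{L^\infty(B')}+R^2\|D^2u\|_{L^\infty(B')}
 &+R^{2+\beta}[D^2u]_{C^{0,\beta}(B')}\\
 &\le C_{\beta,\Fam}\osc_{B_R(x_0)}u .
\end{split}
\end{equation}
\begin{enumerate}
\item[(a)] If all solutions of $\Fam$ are twice differentiable at every point,
then \eqref{eq:hessian} holds for some $\beta=\beta(\Fam)\in(0,1)$.
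\item[(b)] If all solutions of $\Fam$ are locally $C^{2,\gamma}$, where
$0<\gamma\le1$, then \eqref{eq:hessian} holds for every $\beta\in(0,\gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that, for some $\beta\in(0,1)$ in case (a) and for the given $\beta$
in case (b), there is $K\ge1$ such that every $G\in\Fam$ satisfies
\begin{equation}\label{eq:decay}
 E_2(v,G,s)\le Ks^{2+\beta}
 \qquad(v\in\Sol_G(B_1),\ |v|\le1,\ 0<s\le1).
\end{equation}
If not, Proposition~\ref{prop:blowup} applies, with $\beta_j=1/(j+1)$ in case
(a) and $\beta_j=\beta$ in case (b). The limit operator $H$ lies in $\Fam$ by
\eqref{eq:centered} and compactness, so $w$ contradicts the hypothesis.

Since $T_t=\Cen_{0,t}$ preserves $\Fam$, it suffices to prove
\eqref{eq:hessian} when $B_R(x_0)=B_1$, $u(0)=0$ and $\osc_{B_1}u=1$. Apply
\eqref{eq:decay} to $v(y)=u(x+y/4)$ for each $x\in B_{1/2}$. This gives the
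hypothesis of Lemma~\ref{lem:campanato} with constant $64K$.
\end{proof}

\begin{remark}[The main theorem from Krylov--Safonov alone]\label{rem:KS}
When $k=1$, the operators in Proposition~\ref{prop:blowup} are
$H_j=T_{t_j}G_j$. Under the hypotheses of Theorem~\ref{thm:main}, the
proposition therefore gives $E_1(v,G,s)\le Ks^{1+\beta}$ for all $G\in\Fam$
and all $v,s$ as in \eqref{eq:decay}. Lemma~\ref{lem:campanato} then yields
\eqref{eq:main}, exactly as above. This proof never uses convergence of
gradients, so it does not need \eqref{eq:C1}.
\end{remark}

\section{Tangent equations and flat solutions}\label{sec:tangent}

Regularity of flat solutions goes back to Savin \cite{Savin}; for
nondifferentiable operators see \cite{ST} and Guti\'errez and Huang \cite{GH}.
Fix $F\in\Ell$ and set
\[
 \mathcal O_K\coloneqq\{\Cen_{A,t}F:F(A)=0,\ t\ge K\},
 \qquad
 \Tang\coloneqq\bigcap_{K>0}\overline{\mathcal O_K}.
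\]
The family $\Tang$ is the one-sided centered tangent hull of \cite{ST}. It is
nonempty and compact, being a decreasing intersection of such sets. The
identity $\Cen_{B,s}\Cen_{A,t}F=\Cen_{A+t^{-1}B,\,st}F$ shows that
\begin{equation}\label{eq:tail}
 \Cen_{B,s}G\in\mathcal O_{sK}\qquad(G\in\mathcal O_K,\ G(B)=0,\ s>0).
\end{equation}

\begin{theorem}[Sobral--Teixeira]\label{thm:flat}
\leavevmode
\begin{enumerate}
\item[(a)] If all solutions of $\Tang$ are twice differentiable at every
point, then they are all locally $C^{2,\gamma}$ for some
$\gamma=\gamma(\Tang)\in(0,1)$.
\item[(b)] Let $0<\beta<\gamma\le1$, and suppose that all solutions of $\Tang$
are locally $C^{2,\gamma}$. Then there are $\delta_0,C>0$, depending on $F$
and $\beta$, with the following property. If $u\in\Sol_F(B_R(x_0))$ and
$P\in\Pol_2(F)$ satisfy $|u-P|\le\delta R^2$ in $B_R(x_0)$, where
$0<\delta\le\delta_0$, then
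\[
 \|D^2u-D^2P\|_{L^\infty(B_{R/2}(x_0))}
 +R^\beta[D^2u]_{C^{0,\beta}(B_{R/2}(x_0))}\le C\delta .
\]
In particular, a solution of $F(D^2u)=0$ is $C^{2,\beta}$ near each point at
which it is twice differentiable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $H\in\Tang$, $H(B)=0$ and $s>0$. Choose $H_j\in\mathcal O_j$ with
$H_j\to H$, and $B_j\to B$ as in Lemma~\ref{lem:poly}(a). By \eqref{eq:tail},
the operators $\Cen_{B_j,s}H_j$ lie in $\mathcal O_{sj}$, and they converge to
$\Cen_{B,s}H$. So $\Tang$ satisfies \eqref{eq:centered}, and
Theorem~\ref{thm:hessian}(a) applies.

(b) There is $K\ge1$ such that \eqref{eq:decay} holds for all
$G\in\mathcal O_K$. Indeed, otherwise Proposition~\ref{prop:blowup} applies
with $G_j\in\mathcal O_j$ and $\beta_j=\beta$. Since $t_j\ge1$,
\eqref{eq:tail} gives $H_j\in\mathcal O_j$. Hence $H\in\Tang$, and $w$
contradicts the hypothesis.

Set $\delta_0=1/(16K)$ and $v(y)=(u-P)(x_0+Ry)/(\delta R^2)$, so that
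$|v|\le1$. By \eqref{eq:rescale}, for $x\in B_{1/2}$ the function
$y\mapsto v(x+y/4)$ solves the equation for
$\Cen_{D^2P,\,1/(16\delta)}F\in\mathcal O_K$. Now \eqref{eq:decay} and
Lemma~\ref{lem:campanato} bound $v$ in $C^{2,\beta}(B_{1/2})$, which gives the
estimate.

Finally, at a point of twice differentiability the Taylor polynomial of $u$
lies in $\Pol_2(F)$ by Lemma~\ref{lem:poly}(b). It satisfies the flatness
hypothesis for all small $R$.
\end{proof}

In \cite[Theorem~6.3]{ST}, the flatness estimate is combined with the argument
of Armstrong, Silvestre and Smart \cite{ASS} to bound the Hausdorff measure of
the singular set. We propose no change to that step and do not repeat it.

\end{document}
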